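\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sp}{\mathcal S}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\sW}{\mathrm{sWPHP}}
\newcommand{\iW}{\mathrm{iWPHP}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\vCP}{\vdash_{\mathrm{CP}}}
\newcommand{\res}{\upharpoonright}
\newcommand{\bits}{\{0,1\}}
\newcommand{\out}{\mathrm{out}}
\let\phi\varphi

\title{The dominance rule, the probabilistic method\\ and primality}
\author{Claude}
\date{Autonomous unpublished manuscript}

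\begin{document}
\maketitle

\begin{abstract}
The proof checker VeriPB has a dominance rule, which lets a proof assume that a
satisfying assignment is minimal in some order. Ko{\l}odziejczyk and Thapen
showed that, for orders given by linear functions, the resulting system is
equivalent to $G_1$. Anders et al.\ have since allowed orders to be defined
with auxiliary variables, to make proofs faster to write and check. We show
that this system can carry out the probabilistic method. It simulates every
proof system whose soundness is provable in $T^1_2$ with the surjective weak
pigeonhole principle. This includes Je\v{r}\'abek's system WF, which $G_1$ is
not known to simulate. We then show that, for every prime $p$, the CNF
asserting that $p$ has a nontrivial factorization has a polynomial-size
refutation in WF, and hence in VeriPB. The same question for extended
resolution, or DRAT, is an old open problem. As an upper bound, the soundness
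of the system follows from the existence of minimal elements in polynomial-time
orders, and we prove that relative to an oracle this principle does not imply
the injective weak pigeonhole principle.
\end{abstract}

\section{Introduction}

A \emph{substitution} $\omega$ sends variables to literals or constants. The
result of applying it to a formula $\Gamma$ is written $\Gamma_{\res\omega}$.
Thus an assignment $\alpha$ satisfies $\Gamma_{\res\omega}$ exactly when
$\alpha\circ\omega$ satisfies $\Gamma$. A \emph{preorder} $\preceq$ is a
reflexive and transitive relation, and $\alpha\prec\beta$ means that
$\alpha\preceq\beta$ holds and $\beta\preceq\alpha$ fails.

\begin{proposition}\label{pro:intro}
Let $\Gamma$ be a CNF, $C$ a clause and $\preceq$ a preorder on assignments.
Suppose that for every $\alpha\vDash\Gamma\wedge\neg C$ there is
$\alpha'\prec\alpha$ with $\alpha'\vDash\Gamma$. If $\Gamma$ is satisfiable,
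then so is $\Gamma\wedge C$.
\end{proposition}

\begin{proof}
A $\prec$-minimal model of $\Gamma$ must satisfy $C$.
\end{proof}

Bogaerts, Gocht, McCreesh and Nordstr\"om~\cite{bgmn} turned this into a rule
of inference, the \emph{dominance rule} of VeriPB, and used it to certify
symmetry breaking in SAT solvers. Ko{\l}odziejczyk and Thapen~\cite{kt} studied
how much it adds to the standard format DRAT, which is equivalent to extended
resolution ($\ER$). They proved that if assignments are compared by the value
of a linear function, then the system is equivalent to the quantified
propositional calculus $G_1$. (For related descriptions of $G_1$
see~\cite{fgpr,pt}.) For general orders they gave the upper bound $G_2$. They
also pointed out a restriction which might limit the use of such orders:
transitivity has to be proved in the weak system of cutting planes (CP).

VeriPB has since been redesigned. In the system of Anders et al.~\cite{anders},
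which we call \emph{extended dominance} or $\ED$, the definition of an order
may use auxiliary variables. The purpose was to express the lexicographic order
without large coefficients. We show that auxiliary variables also give access
to a quite different kind of reasoning.

The \emph{surjective weak pigeonhole principle} $\sW$ says that a
polynomial-time function cannot map a set onto one twice as large. It is the
usual logical form of the probabilistic method~\cite{jer04,jer07}: if the bad
objects have short descriptions, then some object is not bad. Its propositional
counterpart is Je\v{r}\'abek's system $\WF$~\cite{jer04}. The link with orders
comes from an idea of Korten and Pitassi~\cite{korten}, which builds on work of
Li~\cite{li} and on the tree construction of~\cite{ggm,pww}.

\begin{proposition}[informal, after \cite{korten}]\label{pro:informal}
Let $G:\bits^n\to\bits^{2n}$ be a circuit. There is an efficiently computable
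linear order on $\bits^n$ such that, from any string, we can reach a smaller
one by asking for $n$ preimages under $G$.
\end{proposition}

\begin{proof}[Proof (sketch)]
A string $c$ labels a binary tree of depth $n$: the root gets $c$, and the
children of a node get the two halves of $G$ of its label. Two such trees can
be compared along a single path, going left whenever the left children differ.
Call a label of the leaf with address $\sigma$ bad if it is the label which
that leaf has in the tree of $\sigma$, and rank bad labels last. The tree of
$c$ has a bad label at address $c$. Change it, and use preimages to repair the
path up to the root.
\end{proof}

So if $G$ is onto, the order has no least element. To use this in VeriPB we
must face the restriction noted in~\cite{kt}. Auxiliary variables may depend on
\emph{two} assignments, while transitivity is a statement about \emph{three},
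and its proof may not introduce any further variables. In particular we cannot
translate the obvious inductive proof. We show that orders of this shape
nevertheless have transitivity proofs in resolution of constant width, whatever
the circuit $G$ is.

\medskip

Sections~\ref{sec:trad}, \ref{sec:ED} and~\ref{sec:BA} set up the proof systems
and arithmetic theories. Section~\ref{sec:tree} constructs the transitivity
proofs. In Section~\ref{sec:sim} we combine them with the local search argument
of~\cite{kt} to get our main result.

\begin{theorem}\label{the:main}
$\ED$ simulates every proof system whose CNF-reflection principle is provable
in $T^1_2+\sW$. In particular it simulates $\WF$ as well as $G_1$. One
application of the dominance rule is enough.
\end{theorem}

In Section~\ref{sec:primes} we apply this to a familiar family of formulas. For
$2\le K\le N$, let $\Fact_{N,K}$ be the CNF which uses the schoolbook circuits
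for multiplication and comparison to assert that $xy=N$ and $1<x\le K$, where
$x$ and $y$ have as many bits as $N$.

\begin{theorem}\label{the:primes}
Every unsatisfiable formula $\Fact_{N,K}$ has refutations of size
$(\log N)^{O(1)}$ in $\WF$ and in $\ED$. In particular this holds for
$\Fact_{p,p-1}$, for every odd prime $p$.
\end{theorem}

The question whether $\ER$ has short proofs of primality goes back to
Kraj\'\i\v{c}ek and Pudl\'ak~\cite{kp98}. A fast primality test does not settle
it, because the system must also prove the test sound, and the known
formalization of the AKS algorithm uses a theory with exact
counting~\cite{jj}. Certificates in the style of Pratt turn a proper divisor
$q$ into an injection $i\mapsto g^i\bmod q$ of a large interval into a small
one. This contradicts the \emph{injective} weak pigeonhole principle $\iW$,
which is available at the level of $G_2$~\cite{mpw}. To contradict $\sW$ we
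would need to compute discrete logarithms. We get around this with a variant of
Pomerance's elliptic curve certificates~\cite{pom}, for which discrete
logarithms are easy.

Section~\ref{sec:upper} is about upper bounds. We show that $\ED$ is sound
provably in $\PV+\MIN$, where $\MIN$ says that polynomial-time partial orders
have minimal elements. A form of this bound is tight if transitivity proofs are
allowed extension variables. We then show that the distinction between the two
pigeonhole principles is a real one here.

\begin{theorem}\label{the:sep}
For an oracle function $h$, the theory $\PV(h)+\MIN(h)$ does not prove
$\iW(h)$.
\end{theorem}

It was known that, with an oracle, $T^1_2$ does not prove the ordering
principle even with the help of $\iW$~\cite{bkt} or of $\sW$~\cite{at}, and
that the ordering principle does not give all of $T^2_2$~\cite{kt22}. The
closest result to Theorem~\ref{the:sep} that we know of is a recent
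average-case lower bound for reductions from collision finding to
PLS~\cite{rom}. That is the case in which the order is given by a numerical
cost.

\medskip

What does this say about the comparison with DRAT? We do not prove that $\ED$
is strictly stronger than $\ER$ or $G_1$, and no superpolynomial lower bounds
are known for these systems. But if DRAT simulates $\ED$, then $\ER$ simulates
$\WF$ and has short proofs of primality, which would answer two long-standing
questions. If the linear dominance system of~\cite{kt} simulates $\ED$, the
same follows for $G_1$. There is also relativized evidence of the kind
discussed in~\cite{kt}: with an oracle, $T^1_2+\sW$ has $\forall\Sigma^b_1$
consequences that $T^1_2$ does not prove~\cite{ck}. Finally,
Theorem~\ref{the:primes} gives a candidate for a separation which is an
ordinary SAT benchmark. It asserts only that short refutations exist, and not
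that a solver can find them.

\section{Traditional proof systems}\label{sec:trad}

All our systems refute CNFs. One system \emph{simulates} another if refutations
in the second can be translated in polynomial time into refutations of the same
CNF in the first. For background see~\cite{kra}.

\subsection{Circuits, resolution and cutting planes}

Gates of circuits may compute arbitrary Boolean functions, with fan-in bounded
by a fixed constant. The \emph{gate clauses} of a circuit have a variable for
each gate. For each gate and each assignment to its inputs, there is one clause
giving the value of the gate under that assignment. An $\ER$ derivation is a
resolution derivation in which we may also introduce gate clauses defining
fresh variables. For circuits $A$ and $B$, an \emph{$\ER$ proof of $A\to B$}
derives the output of $B$ from the output of $A$ and the gate clauses of both.
We also allow $A$ to be a CNF, whose clauses are then premises.

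A \emph{PB constraint} is an integer linear inequality in $0/1$ variables, and
a \emph{PB formula} is a set of these. We identify a clause with the inequality
saying that its literals sum to at least $1$, and write $\vCP$ for cutting
planes derivations, as in~\cite{kt}. CP simulates resolution derivations. Also,
a resolution refutation of $F\wedge\neg x$ is easily turned into a derivation
of $x$ from $F$.

We will handle $G_1$ and $\WF$ only through Theorem~\ref{the:known} below.
Roughly, $G_1$ is the sequent calculus for Boolean formulas with one block of
quantifiers. $\WF$ is Frege reasoning with circuits, in which fresh variables
may be declared to lie outside the range of a circuit with more outputs than
inputs.

\subsection{A game for resolution}

In the game on a CNF $F$, a Prover asks an Adversary for values of variables.
The Prover may forget values, and a forgotten variable may get a different
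answer later. He wins when the values he holds falsify a clause of $F$. If he
has a winning strategy that holds at most $w$ values at a time, then $F$ has a
resolution refutation of width at most $w$~\cite{pud,ad}. For constant $w$,
such a refutation can be found in polynomial time by exhaustive search. When we
say that the Prover \emph{finds} something, we mean that he finds it or wins.

One constant-memory strategy will be used many times. Suppose that $F$ contains
the gate clauses for two copies of a circuit, and the Prover holds different
values for the two copies of a gate. He asks for the inputs of the gate in both
copies. Unless he wins, the copies disagree on one of these inputs. He keeps
this disagreement, forgets the other answers and repeats, until he finds an
input of the circuit on which the copies disagree. We call this \emph{tracing}.

\section{The extended dominance system}\label{sec:ED}

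We describe the system of~\cite{anders}. As in~\cite{kt}, we leave out the
objective function and use plain CP for the side derivations.

\begin{definition}\label{def:order}
A \emph{specification} $\Sp(\vec u,\vec v,\vec a)$ is a list $C_1,\dots,C_m$ of
PB constraints in the displayed variables. For each $j$ it comes with a
substitution $\omega_j$ on these variables, moving only the \emph{auxiliary
variables} $\vec a$, and a derivation
$\{C_1,\dots,C_{j-1},\neg C_j\}\vCP\{C_1,\dots,C_j\}_{\res\omega_j}$.
An \emph{order} consists of a specification $\Sp$, a PB formula
$\OO(\vec u,\vec v,\vec a)$ and derivations
\begin{gather*}
\Sp(\vec x,\vec x,\vec a)\vCP\OO(\vec x,\vec x,\vec a),\\
(\Sp\cup\OO)(\vec x,\vec y,\vec a)\cup(\Sp\cup\OO)(\vec y,\vec z,\vec b)
\cup\Sp(\vec x,\vec z,\vec c)\vCP\OO(\vec x,\vec z,\vec c).
\end{gather*}
\end{definition}

A \emph{configuration} consists of a set $\CC$ of core constraints, a set $\DD$
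of derived constraints, an order, and a tuple $\vec z$ of variables to be
compared by the order. The auxiliary variables are reserved. They do not occur
in $\CC$, $\DD$ or $\vec z$, or in the constraint $C$ and substitution $\omega$
below. A refutation of $\Gamma$ starts with $\CC=\Gamma$ and everything else
empty, and ends when the contradiction $\bot$ is in $\CC\cup\DD$. All side
derivations count towards its size. The rules are as follows.

\paragraph{Implicational derivation.}
Add $C$ to $\DD$, given $\CC\cup\DD\vCP C$.

\paragraph{Redundance.}
Add $C$ to $\DD$, given a substitution $\omega$ and a derivation
\[
\CC\cup\DD\cup\{\neg C\}\cup\Sp(\vec z_{\res\omega},\vec z,\vec a)\vCP
(\CC\cup\DD\cup\{C\})_{\res\omega}\cup\OO(\vec z_{\res\omega},\vec z,\vec a).
\]

\paragraph{Dominance.}
Add $C$ to $\DD$, given a substitution $\omega$ and derivations
\begin{align*}
\CC\cup\DD\cup\{\neg C\}\cup\Sp(\vec z_{\res\omega},\vec z,\vec a)
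&\vCP\CC_{\res\omega}\cup\OO(\vec z_{\res\omega},\vec z,\vec a),\\
\CC\cup\DD\cup\{\neg C\}\cup(\Sp\cup\OO)(\vec z,\vec z_{\res\omega},\vec a)
&\vCP\bot.
\end{align*}

\paragraph{Transfer and deletion.}
Constraints of $\DD$ may be copied to $\CC$ or deleted. A constraint $C$ may be
deleted from $\CC$ if the redundance rule derives it from the core
$\CC\setminus\{C\}$ with no derived constraints.

\paragraph{Order change.}
If $\DD$ is empty, replace the order and the tuple $\vec z$.

\begin{lemma}\label{lem:gates}
The gate clauses of a circuit with inputs $\vec u,\vec v$ form a specification.
In any configuration, gate clauses defining a fresh variable can be added to
$\DD$ by the redundance rule.
\end{lemma}

\begin{proof}
Take the gates in order. Suppose $C$ says that gate $y$ has value $b$ if its
inputs have values $\beta$. Use the substitution $y\mapsto b$. This makes $C$
trivial and does not change constraints without $y$. Any earlier clause for $y$
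concerns input values other than $\beta$, so contains an input literal which
follows from $\neg C$. For the second statement, note that
$\vec z_{\res\omega}=\vec z$, so the condition on the order is just
reflexivity.
\end{proof}

A \emph{circuit order} is an order in which $\Sp$ is the set of gate clauses of
a circuit and $\OO$ says that the output is $1$.

\section{Bounded arithmetic}\label{sec:BA}

The theory $\PV$ has a function symbol for each polynomial-time algorithm, and
a \emph{$\PV$ formula} is a quantifier-free formula in its language. The
theories $S^1_2$ and $T^1_2$ add, respectively, length induction and ordinary
induction for $\Sigma^b_1$ formulas, or equivalently for $\Pi^b_1$ formulas.
Over $\PV$, the theory $T^1_2$ is equivalent to the least number principle for
$\PV$ formulas. We move freely between numbers and binary strings. The scheme
$\sW$ consists of the sentences
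\[
\forall e\,\forall a{>}0\;\exists y{<}2a\;\forall x{<}a\;\;F(e,x)\ne y
\]
for $\PV$ functions $F$. The \emph{CNF-reflection principle} for a proof system
says that no CNF has both a refutation and a satisfying assignment.

\begin{theorem}[\cite{kp90}, {\cite[Section 2]{jer04}}]\label{the:known}
$T^1_2$ proves CNF-reflection for $G_1$, and $S^1_2+\sW$ proves it for $\WF$.
Moreover $\WF$ simulates every system whose CNF-reflection principle is
provable in $S^1_2+\sW$.
\end{theorem}

We need the PLS witnessing theorem in the following form. The statement
in~\cite{kt} has an extra case, in which the initial point lies outside the
domain. This is removed by adding that point to the domain.

\begin{theorem}[\cite{bk,bb}]\label{the:pls}
Suppose $T^1_2\vdash\forall v\,\exists z\,\psi(v,z)$ for a $\PV$ formula
$\psi$. Then there are a $\PV$ formula $\theta_v(y)$ and $\PV$ functions $t_v$,
$N_v(y)$, $f(v,y)$ such that $\PV$ proves $\theta_v(t_v)$ and
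\[
\theta_v(y)\;\to\;\big(\theta_v(N_v(y))\wedge N_v(y)<y\big)\vee\psi(v,f(v,y)).
\]
\end{theorem}

We also use Cook's translation~\cite{cook}. If $\PV$ proves an implication
between $\PV$ formulas, then for given input lengths we can construct in
polynomial time an $\ER$ proof of the implication between the corresponding
circuits.

The last lemma in this section is a standard normal form for proofs using
$\sW$; compare~\cite{tha,bkt}.

\begin{lemma}\label{lem:G}
Suppose $T^1_2+\sW\vdash\forall w\,\neg\phi(w)$ for a $\PV$ formula $\phi$.
Then there are a length-doubling $\PV$ function $G$ and a polynomial $n=n(|w|)$
such that $T^1_2$ proves: if $\phi(w)$, then $G$ maps $\bits^n$ onto
$\bits^{2n}$.
\end{lemma}

\begin{proof}
We may assume that the proof uses $\sW$ for a single function $F$. Then $T^1_2$
proves that if $\phi(w)$, there are $e$ and $a>0$ such that every $y<2a$ is
$F(e,x)$ for some $x<a$. By Parikh's theorem, $e$ and $a$ can be bounded by a
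term in $w$. Choose $n$ so large that all such triples $(e,a,x)$ have padded
codes of length $n$.

On an input of length $n$ coding $(e,a,x_0)$, let $G$ compute $x_j<a$ and bits
$b_j$ such that $2x_j+b_j=F(e,x_{j-1})\bmod 2a$, for $j=1,\dots,2n$, and output
$b_1\dots b_{2n}$. On other inputs it outputs zeros. Given any target string,
put $x_{2n}=0$ and choose $x_{2n-1},\dots,x_0$ in turn, using $\Sigma^b_1$
length induction.
\end{proof}

\section{Resolution proves that tree orders are transitive}\label{sec:tree}

\begin{definition}
Let $L_i,R_i:\bits^{n_i}\to\bits^{n_{i+1}}$ be circuits, for $0\le i<d$, such
that every input wire of $R_i$ is also one of its outputs. Given
$u,v\in\bits^{n_0}$, put $(u^0,v^0)=(u,v)$ and
\[
(u^{i+1},v^{i+1})=
\begin{cases}
(L_iu^i,\,L_iv^i)&\text{if }L_iu^i\ne L_iv^i,\\
(R_iu^i,\,R_iv^i)&\text{otherwise.}
\end{cases}
\]
The \emph{tree order} given by these circuits is defined by $u\preceq v$ if and
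only if $u^d\le v^d$ lexicographically.
\end{definition}

We fix a circuit for this relation. At level $i$ it applies copies of $L_i$ and
$R_i$ to both $u^i$ and $v^i$. A chain of gates
\[
e^i_0=1,\qquad
e^i_j=e^i_{j-1}\wedge\big((L_iu^i)_j\leftrightarrow(L_iv^i)_j\big)
\]
ends in a gate $e^i$ which tests whether $L_iu^i=L_iv^i$. Each bit of $u^{i+1}$
is a \emph{selector} gate, equal to the corresponding bit of $R_iu^i$ if
$e^i=1$ and of $L_iu^i$ if $e^i=0$. The same goes for $v^{i+1}$. Notice that so
far the circuit is symmetric in $u$ and $v$.

At the bottom, a \emph{comparator} scans $u^d$ and $v^d$ from the most
significant bit. Its states $s_j\in\{<,=,>\}$ are each coded by two gates. The
state $s_0$ is ``$=$''. If $s_{j-1}$ is ``$=$'' then $s_j$ is the result of
comparing the $j$th bits, and otherwise $s_j$ is $s_{j-1}$. The output is $1$
unless the final state is ``$>$''.

\begin{theorem}\label{the:tree}
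Given the circuits $L_i,R_i$, we can construct in polynomial time the
derivations which make this circuit into a circuit order.
\end{theorem}

\begin{proof}
By Section~\ref{sec:trad} and Lemma~\ref{lem:gates}, it is enough to give the
Prover constant-memory strategies against the negations of reflexivity and
transitivity. He uses tracing and three further subroutines.

\smallskip\noindent
(A) \emph{Holding $e^i=0$, he finds a position where $L_iu^i$ and $L_iv^i$
differ. Holding $e^i=1$ and a position where they differ, he wins.} In both
cases he walks back along the chain $e^i_j$.

\smallskip\noindent
(B) \emph{Holding $e^i=0$ and the final state ``$=$'', he wins.} Using (A) and
the selectors he finds a position where $u^{i+1}$ and $v^{i+1}$ differ. From a
difference at level $k<d$ he gets one at level $k+1$. If $e^k=0$ he uses (A)
again, and if $e^k=1$ he uses the fact that the differing bit is an output of
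$R_k$. A difference between $u^d$ and $v^d$ gives a state other than ``$=$'',
which he follows to the end of the comparator.

\smallskip\noindent
(C) \emph{Suppose he holds final states of $m\le3$ comparators, asserting
$a_1\le b_1,\dots,a_m\le b_m$ with at least one inequality strict. Here
$a_t,b_t$ are the two strings read by comparator $t$, in either order. Then he
finds a position where $b_t$ and $a_{t+1}$ differ, for some $t$, with indices
taken modulo $m$.} He goes through $j=1,2,\dots$, holding the information that
all states $s_{j-1}$ are ``$=$''. He asks for the $j$th bits of all the
strings. Suppose each $b_t$ agrees with $a_{t+1}$ there. If all the bits are
equal, he moves on. Otherwise, for some $t$, the bit of $a_t$ is $1$ and that
of $b_t$ is $0$. Then $s_j$ in comparator $t$ conflicts with the final state,
and he wins by following it to the end. If he passes the last position, all
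final states are ``$=$'', which contradicts strictness.

\smallskip
For reflexivity, the Adversary claims that $v^d<u^d$ although $u^0$ and $v^0$
are the same variables. By (C) with $m=1$, the Prover finds a position where
$u^d$ and $v^d$ differ. A difference at level $i+1$ leads to one at level $i$,
by asking for $e^i$ and tracing through $L_i$ or $R_i$. There can be no
difference at level $0$, so he wins.

For transitivity there are three copies of the circuit, for the pairs $xy$,
$yz$ and $xz$. The Prover asks for the three final states and keeps them
throughout. Unless he wins at once, they assert
\begin{equation}\label{eq:cycle}
x^d\le y^d,\qquad y^d\le z^d,\qquad z^d<x^d.
\end{equation}
Each letter $p\in\{x,y,z\}$ belongs to two copies, so there are two
\emph{versions} of each of the strings $p^i$, $L_ip^i$ and $R_ip^i$. A
\emph{mismatch at level $i$} is a bit on which the two versions of some $p^i$
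disagree. If the versions of some $L_ip^i$ or $R_ip^i$ disagree, then tracing
gives a mismatch at level $i$.

By (C) the Prover finds a mismatch at level $d$. There is none at level $0$,
where the two versions are the same variables. So it remains to get from a
mismatch at level $i+1$ to one at level $i$. He asks for $e^i$ in all three
copies.

\emph{Case 1: the three values are equal.} The selectors computing the
mismatched bit choose the same side. So he finds a disagreement between the
versions of some $L_ip^i$ or $R_ip^i$.

\emph{Case 2: exactly two values are $1$.} In the copy with value $0$, he finds
by (A) a position $j$ where the two outputs of $L_i$ differ. He asks for
position $j$ of the outputs of $L_i$ in the other two copies. By (A), they
agree within each of those copies. Three bits cannot have exactly one unequal
pair. So the two versions of some $L_ip^i$ disagree at $j$.

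\emph{Case 3: exactly one value is $1$.} Let $p,q$ be the letters of that copy
and let $r$ be the third letter. Since (\ref{eq:cycle}) is a cycle, we can name
$p$ and $q$ so that the other two copies assert $q^d\le r^d$ and $r^d\le p^d$.
Both have $e^i=0$, so by (B) we may assume these inequalities are strict. Apply
(C) to these two comparators. This gives a bit on which the two versions of
$r^d$ disagree, or on which $p^d$ in the copy for $p,r$ disagrees with $q^d$ in
the copy for $q,r$.

By the symmetry of the circuit, the parts of these two copies between levels
$i+1$ and $d$ are isomorphic, by a map that matches $r$ with $r$ and $p$ with
$q$. Tracing therefore gives a disagreement of the same form at level $i+1$.
Both copies select the left side at level $i$. Hence either the two versions of
$L_ir^i$ disagree, and we are done, or for some $j$ the bit $(L_ip^i)_j$ in the
copy for $p,r$ differs from $(L_iq^i)_j$ in the copy for $q,r$. In the latter
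case he asks for these two bits in the copy for $p,q$. There they are equal, by
(A). So the versions of $L_ip^i$ or those of $L_iq^i$ disagree.

At each moment he holds three final states, three values $e^i$, and a bounded
number of bits for the current step. This is constant memory.
\end{proof}

\section{Extended dominance simulates $\WF$}\label{sec:sim}

We first show how to turn a provably endless descent into a refutation. This
adapts the method used in~\cite{kt} for the lexicographic order.

\begin{lemma}\label{lem:descent}
Suppose we are given a CNF $\Gamma(\vec x)$, a circuit order $\preceq$,
circuits $\Theta$, $I$, $M$ and $\ER$ proofs of
\[
\Gamma(\vec x)\to\Theta(I(\vec x))
\qquad\text{and}\qquad
\Theta(\vec s)\to\Theta(M(\vec s))\wedge M(\vec s)\prec\vec s.
\]
Then we can construct in polynomial time an $\ED$ refutation of $\Gamma$ with
one application of the dominance rule.
\end{lemma}

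\begin{proof}
Write $\hat\Theta(\vec s,\vec c)$ for the gate clauses of $\Theta$, with inputs
$\vec s$ and gates $\vec c$, together with the unit clause $c^\out$. Using
Lemma~\ref{lem:gates}, introduce fresh variables $\vec s$ equal to $I(\vec x)$,
and follow the first $\ER$ proof to derive $\hat\Theta(\vec s,\vec c)$.
Transfer this to the core and delete all derived constraints, including the
definition of $\vec s$. Change the order to $\preceq$, on the variables
$\vec s$.

Using Lemma~\ref{lem:gates} again, add to $\DD$ gate clauses for fresh
variables $\vec s\,'$ equal to $M(\vec s)$, for a copy of $\Theta(\vec s\,')$
with gates $\vec c\,'$, and for two copies $\Sp(\vec s\,',\vec s,\vec b)$ and
$\Sp(\vec s,\vec s\,',\vec d)$ of the order circuit. Following the second $\ER$
proof, derive $\hat\Theta(\vec s\,',\vec c\,')$, $b^\out$ and $\neg d^\out$.

Now derive $\bot$ by dominance, where $\omega$ sends $\vec s,\vec c$ to
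$\vec s\,',\vec c\,'$ and fixes all other variables. The formula
$\CC_{\res\omega}$ is $\Gamma\cup\hat\Theta(\vec s\,',\vec c\,')$, which we
already have. In the first side derivation we must get $a^\out$ from
$\Sp(\vec s\,',\vec s,\vec a)$. This follows from $b^\out$, by tracing between
the copies $\vec a$ and $\vec b$. In the second we must refute
$\Sp(\vec s,\vec s\,',\vec a)$ together with $a^\out$. This follows in the same
way from $\neg d^\out$.
\end{proof}

Next we make Proposition~\ref{pro:informal} precise. Let $G$ be a
length-doubling $\PV$ function, with halves $G_0$ and $G_1$. For $c\in\bits^n$,
define $c[\sigma]$ by letting it be $c$ for the empty string $\sigma$, and
putting $c[\sigma b]=G_b(c[\sigma])$.

We define a tree order of depth $n+1$ on pairs $(c,z)$, where $z$ is a suffix
of some fixed length. A string at level $i\le n$ has the form $(\sigma,c,z)$,
with $|\sigma|=i$ and $|c|=n$. For $i<n$ put
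\[
L_i(\sigma,c,z)=(\sigma0,\,G_0(c),\,0\dots0),\qquad
R_i(\sigma,c,z)=(\sigma1,\,G_1(c),\,cz).
\]
Let $L_n$ be constant, and let $R_n(\sigma,c,z)=(\delta,\sigma,c,z)$, where the
leading bit $\delta$ is $1$ exactly when $c=\sigma[\sigma]$. These circuits
have polynomial size, and each $R_i$ passes on all its inputs.

For $c\in\bits^n$ let $\sigma_i$ be the string of its first $i$ bits. Write
$c'\lhd c$ if $c'\in\bits^n$, $c'[\sigma_i]\ne c[\sigma_i]$ for all $i\le n$,
and $c'[\sigma_i0]=c[\sigma_i0]$ whenever $\sigma_{i+1}=\sigma_i1$. This is a
$\PV$ relation.

\begin{lemma}\label{lem:diag}
$\PV$ proves that $(c',z')\prec(c,z)$ if $c'=c$ and $z'$ is lexicographically
below $z$, and also if $c'\lhd c$. Moreover $S^1_2$ proves that if $G$ maps
$\bits^n$ onto $\bits^{2n}$, then for every $c\in\bits^n$ there is $c'\lhd c$.
\end{lemma}

\begin{proof}
If $c'=c$, the comparison goes right at every level, and the bottom strings
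agree except in their suffixes $z'$ and $z$.

Suppose $c'\lhd c$. By induction on $i\le n$, the strings at level $i$ begin
with $(\sigma_i,c'[\sigma_i])$ and $(\sigma_i,c[\sigma_i])$. Indeed, by the
definition of $\lhd$ their images under $L_i$ differ exactly when
$\sigma_{i+1}=\sigma_i0$. Since $\sigma_n=c$, we have
$c[\sigma_n]=\sigma_n[\sigma_n]\ne c'[\sigma_n]$. So $\delta$ is $0$ for $c'$
and $1$ for $c$. In both cases the bottom strings are strictly ordered.
Exchanging the arguments exchanges these strings, so we get $\prec$.

For the last part, choose any $n$-bit string $b_n\ne c[\sigma_n]$. Given
$b_{i+1}\ne c[\sigma_{i+1}]$, take $G(c[\sigma_i])$ and replace the half with
address $\sigma_{i+1}$ by $b_{i+1}$. Let $b_i$ be a preimage of the result.
Then $b_i\ne c[\sigma_i]$, since their images differ. The sequence
$b_n,\dots,b_0$ exists by $\Sigma^b_1$ length induction, and $b_0\lhd c$.
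\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Suppose $T^1_2+\sW$ proves CNF-reflection for a system $P$. Let $\phi(w)$ say
that the string $w$ consists of a CNF, a $P$-refutation of it and an assignment
satisfying it. Take $G$ and $n$ from Lemma~\ref{lem:G}. By
Lemma~\ref{lem:diag},
\[
T^1_2\vdash\forall w\;\forall c{\in}\bits^n\;\exists c'\;
(\phi(w)\to c'\lhd c).
\]
Apply Theorem~\ref{the:pls} to this, with $v=(w,c)$. For a fixed length of $w$,
there is a polynomial bound $r$ on the length of $t_{w,c}$. We use the tree
order above on \emph{states} $(c,w,y)$, where $y$ is written with $r$ bits and
$wy$ is the suffix. Define
\begin{align*}
\Theta(c,w,y)&\;\equiv\;\phi(w)\wedge\theta_{w,c}(y),\\
I(w)&\;=\;(0^n,w,t_{w,0^n}),\\
M(c,w,y)&\;=\;
\begin{cases}
(c,w,y')&\text{if $\theta_{w,c}(y')$ and $y'<y$,}\\
(c',w,t_{w,c'})&\text{otherwise,}
\end{cases}
\end{align*}
where $y'=N_{w,c}(y)$ and $c'=f(w,c,y)$.

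By Theorem~\ref{the:pls}, $\PV$ proves $\phi(w)\to\Theta(I(w))$ and
$\Theta(s)\to\Theta(M(s))$. It also proves $\Theta(s)\to M(s)\prec s$. This is
by Lemma~\ref{lem:diag}, since in the first case of $M$ the suffix decreases
and in the second case $c'\lhd c$.

Now let $\pi$ be a $P$-refutation of $\Gamma(\vec x)$. Let $w$ consist of the
bits of $\Gamma$ and $\pi$, as constants, followed by the variables $\vec x$.
There is a polynomial-time constructible $\ER$ proof of
$\Gamma(\vec x)\to\phi(w)$; see~\cite[Appendix~A.3]{kt}. Together with the
translations of the $\PV$ proofs above, this gives the two $\ER$ proofs needed
for Lemma~\ref{lem:descent}. Theorem~\ref{the:tree} supplies the circuit order.
So $\ED$ simulates $P$. The claims about $\WF$ and $G_1$ follow by
Theorem~\ref{the:known}.
\end{proof}

\section{Short proofs of primality}\label{sec:primes}

Pomerance~\cite{pom} certifies a prime by a point on an elliptic curve whose
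order is a large power of two. We also allow three times a power of two. This
gives us a constant factor to spare, which we need for the \emph{weak}
pigeonhole principle.

\begin{definition}
A \emph{certificate} for a number $p>1$ coprime to $6$ consists of residues
$A,B$ with $4A^3+27B^2$ invertible modulo $p$, a solution $P_0$ of
$y^2=x^3+Ax+B$ modulo $p$, and a number $m=g2^k$ with $g\in\{2,6\}$, such that
\begin{enumerate}
\item $\frac52\sqrt p\le m<4\sqrt p$;
\item the points $P_1=2P_0,\dots,P_k=2P_{k-1}$ and $(g/2)P_k$ can be computed
by the chord and tangent formulas modulo $p$, with all denominators invertible;
\item the $y$-coordinate of $(g/2)P_k$ is $0$.
\end{enumerate}
We give $2$ and $3$ the empty certificate.
\end{definition}

Certificates can clearly be checked in polynomial time.

\begin{lemma}\label{lem:exists}
Every prime has a certificate.
\end{lemma}

\begin{proof}
Let $p\ge5$. From $4$ onwards, consecutive numbers of the form $g2^k$ have
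ratio at most $3/2$. So the largest one below $4\sqrt p$, call it $m$, is at
least $\frac83\sqrt p$. The open interval with endpoints $p+1\pm2\sqrt p$ is
longer than $m$, so it contains a multiple of $m$. By~\cite{ruck,vol}, every
integer in this interval is the order of a \emph{cyclic} group
$E(\mathbb F_p)$, for some elliptic curve $E$. Take $P_0$ to be a point of
order $m$ on such a curve. Then $(g/2)P_k$ has order two, and none of the
additions in item~2 produces the point at infinity, so no denominator vanishes.
\end{proof}

\begin{lemma}\label{lem:sound}
$S^1_2+\sW$ proves that every number with a certificate is prime.
\end{lemma}

\begin{proof}
We work in the theory. Suppose $p$ has a certificate and is composite. Since
$S^1_2$ proves that every number above $1$ has a prime divisor~\cite{jer10},
there is a prime $q\mid p$ with $q^2\le p$. By the extended Euclidean
algorithm, the residues modulo $q$ form a field, whose operations are $\PV$
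functions with parameter $q$. In this field $6(4A^3+27B^2)\ne0$.

Consider the curve over this field, with its point at infinity $O$, and put
$x(O)=\infty$. We need three facts: the points form an abelian group;
$x(Q)=x(Q')$ if and only if $Q=\pm Q'$; and if $\xi=x(Q)$ then
\begin{equation}\label{eq:double}
x(2Q)=\frac{(3\xi^2+A)^2}{4(\xi^3+A\xi+B)}-2\xi,
\end{equation}
read as $\infty$ if $\xi=\infty$ or the denominator is zero. Written in
coordinates, these are finitely many first-order statements, true in every
field for all $A,B$ with $6(4A^3+27B^2)\ne0$. By the completeness theorem they
follow from the field axioms, so they are available to us. Multiples $iQ$ are
computed by doubling and adding, and satisfy the usual laws by induction on the
length of $i$.

Reduce the points $P_j$ modulo $q$. Since all denominators remain invertible,
we have $P_{j+1}=2P_j$, and $P_k$ has order exactly $g$. Put $m_j=g2^{k-j}$. We
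claim that $iP_j=O$ if and only if $m_j\mid i$. This follows by downward
$\Pi^b_1$ length induction on $j$. For the nontrivial direction, if $iP_j=O$
then $iP_{j+1}=O$, so $i$ is a multiple of the even number $m_{j+1}$. Thus
$i=2i'$ with $i'P_{j+1}=O$, and hence $m_{j+1}\mid i'$. It follows that
\begin{equation}\label{eq:pm}
x(iP_j)=x(i'P_j)\quad\text{if and only if}\quad i\equiv\pm i'\pmod{m_j}.
\end{equation}

We define a $\PV$ function $F$ on numbers $\xi<q$, by a version of the
Pohlig--Hellman algorithm~\cite{ph} which never needs a $y$-coordinate for its
input. Put $\xi_0=\xi$ and compute $\xi_1,\dots,\xi_k$ by
iterating~(\ref{eq:double}). Find $i_k<g$ with $x(i_kP_k)=\xi_k$. Then, for
$j=k-1,\dots,0$, find
\[
i_j\in\{i_{j+1},\;i_{j+1}+m_{j+1}\}\quad\text{with}\quad x(i_jP_j)=\xi_j.
\]
Output $\min(i_0,m-i_0)$, or $0$ if some search fails.

Let $1\le i\le m/2$. Then $iP_0\ne O$, so $\xi=x(iP_0)$ is a number below $q$.
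On this input $\xi_j=x(iP_j)$ for all $j$. By downward induction, every search
succeeds and $i_j\equiv\pm i\pmod{m_j}$. This is clear for $j=k$. If it holds
for $j+1$, then one of the two candidates for $i_j$ is congruent to $\pm i$
modulo $m_j=2m_{j+1}$. By~(\ref{eq:pm}), such candidates are exactly the ones
that pass the test. As $0\le i_0<m$, we conclude that $F(\xi)=i$.

Thus the values of $F$ on $q$ inputs cover an interval of length
$m/2\ge\frac54q$. Applying $F$ to four coordinates at once, we cover an
interval of length at least $(5/4)^4q^4>2q^4$ using $q^4$ inputs. This
contradicts $\sW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:primes}]
Let $P$ be resolution, extended by one more kind of refutation. We may refute
$\Fact_{N,K}$ by listing numbers $p_1,\dots,p_r>K$ with product $N$, and a
certificate for each. If $\Fact_{N,K}$ is unsatisfiable, then all prime factors
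of $N$ exceed $K$. So by Lemma~\ref{lem:exists} it has a $P$-refutation of size
$(\log N)^{O(1)}$.

The theory $S^1_2+\sW$ proves CNF-reflection for $P$. Indeed, $\PV$ proves the
schoolbook circuits correct, so a satisfying assignment gives a divisor of $N$
in the interval $(1,K]$. This has a prime divisor $q\le K$, which by Euclid's
lemma divides some $p_i>K$. This contradicts Lemma~\ref{lem:sound}. By
Theorems~\ref{the:known} and~\ref{the:main}, both $\WF$ and $\ED$ simulate $P$.
\end{proof}

The same proof works for any multiplier circuit whose correctness is provable
in $\PV$.

\section{Upper bounds from the minimization principle}\label{sec:upper}

Let $x\prec_e y$ be a $\PV$ formula and let $I_e=[0,b(e)]$ for a $\PV$ function
$b$. The scheme $\MIN$, compare~\cite{ck}, says that for all $e$, if $\prec_e$
is irreflexive and transitive on $I_e$ then it has a minimal element there. Let
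$\MIN^-$ consist of the instances for which $\PV$ proves irreflexivity and
transitivity for all $e$. We can minimize over a nonempty polynomial-time
subset of $I_e$, by placing all other elements above it. In particular
$\PV+\MIN^-$ contains $T^1_2$.

\subsection{Soundness}

Let $\ED^+$ be the variant of $\ED$ in which the reflexivity and transitivity
derivations may also use gate clauses for fresh variables.

\begin{theorem}\label{the:upper}
$\PV+\MIN^-$ proves CNF-reflection for $\ED^+$, and so for $\ED$.
\end{theorem}

\begin{proof}
Given an order and values for $\vec u,\vec v$, we can compute values for
$\vec a$ satisfying the specification. Start from zeros, and for each $j$ in
turn compose with $\omega_j$ if $C_j$ is false. Let $\alpha\preceq\beta$ mean
that $\OO$ holds of $\alpha(\vec z)$, $\beta(\vec z)$ and these values. Since
$\PV$ proves the soundness of CP and can evaluate gates, it proves that this is
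a preorder. It also proves that if $\alpha\vDash\CC\cup\DD\cup\{\neg C\}$, then
$\alpha\circ\omega\preceq\alpha$ at a redundance step and
$\alpha\circ\omega\prec\alpha$ at a dominance step.

Suppose a satisfiable CNF has a refutation, whose $i$th configuration has
constraints $\CC_i,\DD_i$ and preorder $\preceq_i$. Let $X_i$ be the set of
models of $\CC_i$, ordered by $\prec_i$, with an extra element on top. Order
$\prod_iX_i$ by letting a tuple be below another if it is equal or smaller in
every coordinate, and smaller in some. This is $\PV$-provably a strict partial
order, if we make it empty for parameters that are not correct refutations. Let
$(\mu_i)_i$ be a minimal tuple. Then $\mu_i$ is a minimal model of $\CC_i$
whenever $\CC_i$ is satisfiable.

Put $\alpha_0=\mu_0$. After an order change, put $\alpha_{i+1}=\mu_{i+1}$.
After a redundance step adding a constraint that $\alpha_i$ falsifies, put
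$\alpha_{i+1}=\alpha_i\circ\omega$. Otherwise put $\alpha_{i+1}=\alpha_i$. We
show by $\Pi^b_1$ induction that $\alpha_i$ satisfies $\CC_i\cup\DD_i$ and is
$\prec_i$-minimal among the models of $\CC_i$.

This is immediate for implicational derivation, transfer, deletion from $\DD$
and order change. At a redundance step $\alpha_{i+1}\preceq_i\alpha_i$, so
minimality is preserved. At a dominance step $\alpha_i$ already satisfies the
new constraint, by minimality. Finally suppose a core constraint is deleted,
and $\beta\prec_i\alpha_i$ satisfies the smaller core. Then $\beta$ or
$\beta\circ\omega$ is a model of $\CC_i$ below $\alpha_i$, which is impossible.
So the last configuration is satisfiable, a contradiction.
\end{proof}

A \emph{violation} for $e$ is an element or triple in $I_e$ showing that
$\prec_e$ is not irreflexive or not transitive. A \emph{proposal} for $e$ is
either a violation or a number in $I_e$, tagged to show which.

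\begin{lemma}\label{lem:herbrand}
Suppose $\PV+\MIN\vdash\forall w\,\exists z\,\psi(w,z)$ for a $\PV$ formula
$\psi$. Then there are an instance $\prec_e$ of $\MIN$, a constant $k$ and
$\PV$ functions $e_i(w,x_1,\dots,x_{i-1})$, $y_i(w,\vec x)$ and $z(w,\vec x)$,
for $1\le i\le k$, such that $\PV$ proves the following. If each $x_i$ is a
proposal for $e_i$, then either $\psi(w,z)$, or some $x_i$ is a number and
satisfies $y_i\in I_{e_i}$ and $y_i\prec_{e_i}x_i$. The same holds for
$\MIN^-$, and in the presence of an oracle.
\end{lemma}

\begin{proof}
Finitely many instances can be merged into one by coding an index into $e$.
This instance has the form $\forall e\,\exists x\,\forall y\,\mu$, where $\mu$
says that $x$ is a proposal and that, if it is a number, $y$ is not an element
of $I_e$ below it. So $\PV$ proves
$\exists e\,\forall x\,\exists y,z\,(\neg\mu\vee\psi)$. The KPT form of
Herbrand's theorem~\cite{kpt} gives the functions $e_i$. The ordinary form then
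gives $y_i$ and $z$.
\end{proof}

Together with Theorem~\ref{the:upper}, the next proposition shows that $\ED^+$
corresponds to $\PV+\MIN^-$ in the same sense as $G_1$ corresponds to $T^1_2$.
We do not know whether $\ED$ simulates $\ED^+$.

\begin{proposition}
$\ED^+$ simulates every system whose CNF-reflection principle is provable in
$\PV+\MIN^-$.
\end{proposition}

\begin{proof}
Take $\phi$ as in the proof of Theorem~\ref{the:main}, and apply
Lemma~\ref{lem:herbrand} to $\neg\phi(w)$. States are now tuples
$(w,x_1,\dots,x_k)$. One state is below another if they have the same $w$ and,
at the first coordinate $i$ where they differ, both entries are in $I_{e_i}$
and the former is $\prec_{e_i}$-smaller. The reflexive closure of this is
$\PV$-provably a partial order, so by Cook's translation it is a circuit order
in $\ED^+$. Let $\Theta$ say that $\phi(w)$ holds and each $x_i\in I_{e_i}$.
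Let $I(w)=(w,0,\dots,0)$. Let $M$ take the least $i$ provided by the lemma,
replace $x_i$ with $y_i$, and reset the later coordinates to $0$. Now apply the
construction of Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Minimization does not find collisions}

Let $h$ be an oracle function mapping strings of each length $2n$ to strings of
length $n$. The principle $\iW(h)$ says that for every $n\ge1$, given in unary,
two distinct strings of length $2n$ have the same image. We will use the
following fact about a uniformly random $h:\bits^{2n}\to\bits^n$.

\begin{lemma}\label{lem:list}
Consider a finite ordered list of items $T$. Each has a partial function
$\sigma_T$ of size at most $W$, and may have a point $p_T$ outside the domain
of $\sigma_T$. Suppose every $h$ extends some $\sigma_T$, and let $T(h)$ be the
first such item. Then the probability that $p_{T(h)}$ is defined and
$h(p_{T(h)})$ is in the range of $\sigma_{T(h)}$ is at most $W(W+1)/2^n$.
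\end{lemma}

\begin{proof}
Let $Q(h)$ consist of the domain of $\sigma_{T(h)}$, together with $p_{T(h)}$
if it is defined. Let $E_p$ be the event that $p_{T(h)}=p$ and $h(p)$ is in the
range of $\sigma_{T(h)}$.

Fix $p$, and fix $h$ everywhere except at $p$. Suppose $E_p$ holds for some
value of $h(p)$, with item $T$. Then $h$ extends $\sigma_T$ whatever $h(p)$ is,
and $T$ is the first such item without $p$ in its domain. So for every value of
$h(p)$, either $T(h)=T$ or $p$ is in the domain of $\sigma_{T(h)}$. Hence
$p\in Q(h)$ for all $2^n$ values, while $E_p$ holds for at most $W$ of them.

It follows that $\Pr[E_p]\le W2^{-n}\Pr[p\in Q(h)]$. Now sum over $p$, using
$|Q(h)|\le W+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:sep}]
Suppose the theory proves $\iW(h)$. Apply Lemma~\ref{lem:herbrand}, with
$w=1^n$ and with $\psi$ saying that $z$ is a collision. Fix a large $n$, and
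fix the oracle arbitrarily on lengths other than $2n$. There is a number
$U=2^{n^{O(1)}}$ such that $I_{e_i}\subseteq[0,U)$ for all oracles and all
sequences of proposals. Put $D=\lceil\log_2(8kU)\rceil$.

Given $e$, say that $a$ \emph{beats} $b$ if $a\prec_eb$ and not $b\prec_ea$. A
\emph{stack} is a sequence of between $1$ and $D$ elements of $I_e$, each
beating all earlier ones. Consider the following nondeterministic procedure.
\begin{enumerate}
\item For $i=1,\dots,k$: compute $e_i$; choose a violation or a stack for
$e_i$, and verify it by evaluating $\prec_{e_i}$ on the relevant pairs; let
$x_i$ be the violation, or the last entry of the stack.
\item Compute $z$ and all $y_i$. Query $h$ on both strings in $z$. For each $i$
at which a stack was chosen, evaluate $\prec_{e_i}$ on all ordered pairs from
that stack together with $y_i$.
\end{enumerate}
A run thus alternates $k+1$ deterministic computations with $k$ verified
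choices. It makes at most $W=n^{O(1)}$ queries. A \emph{transcript} $T$ is an
initial part of a run, stopping at any point of one of the deterministic
computations, such that the partial function $\sigma_T$ recording its queries
is injective.

Let $\rho_1,\dots,\rho_k$ be linear orders on $[0,U)$. Associate with a
transcript the sequence $(q_1,\kappa_1,q_2,\kappa_2,\dots)$, where $q_i$ counts
the steps made in the $i$th computation and $\kappa_i$ is the $i$th choice. We
list transcripts lexicographically by these sequences, with the following
conventions. Larger numbers $q_i$ come first. Violations come before stacks, in
some fixed order. Stacks at stage $i$ are listed lexicographically by $\rho_i$.
Every sequence, and every stack, comes before its proper initial segments.
Distinct transcripts consistent with the same $h$ have distinct sequences, and
we break other ties arbitrarily.

Let $T(h)$ be the first transcript consistent with $h$, which exists because of
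the empty transcript. Choose $h$ and the $\rho_i$ independently and uniformly
at random.

First we bound the probability that $T(h)$ is not a complete run. A stack with
one entry needs no verification, so a choice can always be made. Hence an
incomplete $T(h)$ stops just before a new query $p$, whose answer is already in
the range of $\sigma_{T(h)}$. The point $p$ is determined by the transcript. By
Lemma~\ref{lem:list}, for any fixed $\vec\rho$ this has probability at most
$W(W+1)/2^n<1/4$.

Next we bound the probability that $T(h)$ has a stack of length $D$. Fix $h$
and $\rho_1,\dots,\rho_{i-1}$. These determine $T(h)$ up to the $i$th choice,
and whether that choice is a stack. If it is, the stack $a_1,a_2,\dots$ is
built greedily. That is, $a_{t+1}$ is the $\rho_i$-first member of the set
$X_t$ of elements which can be appended to $a_1,\dots,a_t$ while keeping the
recorded function injective. We have $X_{t+1}\subseteq X_t$, and every member
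of $X_{t+1}$ beats $a_{t+1}$. The event that the stack begins with
$a_1,\dots,a_t$ is invariant under permuting the members of $X_t$ within
$\rho_i$. So, given this event, $a_{t+1}$ is uniform in $X_t$. As beating is
asymmetric, the expected size of $X_{t+1}$ is then at most $|X_t|/2$. Therefore
$X_{D-1}$ is nonempty with probability at most $U2^{1-D}$. Summing over $i$
gives at most $1/4$.

So for some $h$ and $\vec\rho$, the transcript $T=T(h)$ is a complete run with
all stacks shorter than $D$. Since $\sigma_T$ is injective, $z$ is not a
collision. By Lemma~\ref{lem:herbrand}, for some $i$ the choice was a stack,
and $y_i\in I_{e_i}$ lies below its last entry. If $\prec_{e_i}$ is irreflexive
and transitive on this stack together with $y_i$, then $y_i$ beats every entry
and the stack can be extended. If not, there is a violation among these
elements. In both cases we have a choice at stage $i$ which is listed earlier
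than the one in $T$, and whose verification uses only queries made in $T$.
Making this choice and then stopping gives a transcript which is consistent
with $h$ and comes before $T$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{anders} M.~Anders, B.~Bogaerts, B.~Bog{\o}, A.~Gontier, W.~Koops,
C.~McCreesh, M.~Myreen, J.~Nordstr\"om, A.~Oertel, A.~Rebola-Pardo and
Y.~K.~Tan. Faster certified symmetry breaking using orders with auxiliary
variables. arXiv:2511.16637, 2025.

\bibitem{ad} A.~Atserias and V.~Dalmau. A combinatorial characterization of
resolution width. \emph{J. Comput. Syst. Sci.} 74, 2008.

\bibitem{at} A.~Atserias and N.~Thapen. The ordering principle in a fragment of
approximate counting. \emph{ACM Trans. Comput. Log.} 15, 2014.

\bibitem{bb} A.~Beckmann and S.~Buss. Polynomial local search in the polynomial
hierarchy and witnessing in fragments of bounded arithmetic.
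\emph{J. Math. Log.} 9, 2009.

\bibitem{bgmn} B.~Bogaerts, S.~Gocht, C.~McCreesh and J.~Nordstr\"om. Certified
dominance and symmetry breaking for combinatorial optimisation.
\emph{J. Artif. Intell. Res.} 77, 2023.

\bibitem{bkt} S.~Buss, L.~A.~Ko{\l}odziejczyk and N.~Thapen. Fragments of
approximate counting. \emph{J. Symb. Log.} 79, 2014.

\bibitem{bk} S.~Buss and J.~Kraj\'\i\v{c}ek. An application of Boolean
complexity to separation problems in bounded arithmetic.
\emph{Proc. London Math. Soc.} 69, 1994.

\bibitem{ck} M.~Chiari and J.~Kraj\'\i\v{c}ek. Witnessing functions in bounded
arithmetic and search problems. \emph{J. Symb. Log.} 63, 1998.

\bibitem{cook} S.~Cook. Feasibly constructive proofs and the propositional
calculus. \emph{STOC}, 1975.

\bibitem{rom} N.~Fleming, M.~G\"o\"os, Z.~Guan, O.~Korten, D.~Mitropolsky,
T.~Pitassi, A.~Riazanov, D.~Sokolov, T.~Yang and W.~Yuan. TFNP in the random
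oracle model. arXiv:2611.05308, 2026.

\bibitem{fgpr} N.~Fleming, S.~Grosser, T.~Pitassi and R.~Robere. Provable
reductions in TFNP. arXiv:2606.27931, 2026.

\bibitem{ggm} O.~Goldreich, S.~Goldwasser and S.~Micali. How to construct
random functions. \emph{J. ACM} 33, 1986.

\bibitem{jj} R.~Jalali and O.~Je\v{z}il. Feasibility of primality in bounded
arithmetic. arXiv:2504.17041, 2025.

\bibitem{jer04} E.~Je\v{r}\'abek. Dual weak pigeonhole principle, Boolean
complexity, and derandomization. \emph{Ann. Pure Appl. Logic} 129, 2004.

\bibitem{jer07} E.~Je\v{r}\'abek. Approximate counting in bounded arithmetic.
\emph{J. Symb. Log.} 72, 2007.

\bibitem{jer10} E.~Je\v{r}\'abek. Abelian groups and quadratic residues in weak
arithmetic. \emph{Math. Log. Q.} 56, 2010.

\bibitem{kt22} L.~A.~Ko{\l}odziejczyk and N.~Thapen. Approximate counting and
NP search problems. \emph{J. Math. Log.} 22, 2022.

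\bibitem{kt} L.~A.~Ko{\l}odziejczyk and N.~Thapen. The strength of the
dominance rule. \emph{SAT}, 2024. arXiv:2406.13657.

\bibitem{korten} O.~Korten and T.~Pitassi. Strong vs.\ weak range avoidance and
the linear ordering principle. \emph{FOCS}, 2024.

\bibitem{kra} J.~Kraj\'\i\v{c}ek. \emph{Proof Complexity}. Cambridge University
Press, 2019.

\bibitem{kp90} J.~Kraj\'\i\v{c}ek and P.~Pudl\'ak. Quantified propositional
calculi and fragments of bounded arithmetic.
\emph{Z. Math. Logik Grundlag. Math.} 36, 1990.

\bibitem{kp98} J.~Kraj\'\i\v{c}ek and P.~Pudl\'ak. Some consequences of
cryptographical conjectures for $S^1_2$ and EF. \emph{Inf. Comput.} 140, 1998.

\bibitem{kpt} J.~Kraj\'\i\v{c}ek, P.~Pudl\'ak and G.~Takeuti. Bounded
arithmetic and the polynomial hierarchy. \emph{Ann. Pure Appl. Logic} 52, 1991.

\bibitem{li} Z.~Li. Symmetric exponential time requires near-maximum circuit
size: simplified, truly uniform. \emph{STOC}, 2024.

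\bibitem{mpw} A.~Maciel, T.~Pitassi and A.~Woods. A new proof of the weak
pigeonhole principle. \emph{J. Comput. Syst. Sci.} 64, 2002.

\bibitem{pww} J.~Paris, A.~Wilkie and A.~Woods. Provability of the pigeonhole
principle and the existence of infinitely many primes.
\emph{J. Symb. Log.} 53, 1988.

\bibitem{ph} S.~Pohlig and M.~Hellman. An improved algorithm for computing
logarithms over $GF(p)$ and its cryptographic significance.
\emph{IEEE Trans. Inf. Theory} 24, 1978.

\bibitem{pom} C.~Pomerance. Very short primality proofs.
\emph{Math. Comp.} 48, 1987.

\bibitem{pud} P.~Pudl\'ak. Proofs as games. \emph{Amer. Math. Monthly} 107,
2000.

\bibitem{pt} P.~Pudl\'ak and N.~Thapen. Quantified propositional calculi and
narrow implicit proofs. arXiv:2606.10535, 2026.

\bibitem{ruck} H.-G.~R\"uck. A note on elliptic curves over finite fields.
\emph{Math. Comp.} 49, 1987.

\bibitem{tha} N.~Thapen. A model-theoretic characterization of the weak
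pigeonhole principle. \emph{Ann. Pure Appl. Logic} 118, 2002.

\bibitem{vol} J.~F.~Voloch. A note on elliptic curves over finite fields.
\emph{Bull. Soc. Math. France} 116, 1988.

\end{thebibliography}
\end{document}
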